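\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Kbar}{\overline{\mathbb{K}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hhat}{\hat h_f}
\newcommand{\lhat}{\hat\lambda}
\newcommand{\Wander}{\operatorname{Wander}_\K(f)}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Step}[2]{\par\medskip\noindent\textbf{Step #1: #2.}\ }

\begin{document}

\title[Multiplicative dependence in polynomial orbits]
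{Multiplicative dependence among any number of polynomial iterates modulo finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37P15, 11J68, 11R27}
\keywords{arithmetic dynamics, multiplicative dependence, Runge's method, Roth's lemma}

\begin{abstract}
We prove that an infinite orbit of a non-monomial polynomial over a
number field satisfies only finitely many multiplicative relations of
any given length modulo a finitely generated group. The exponents and
the gaps between the iterates are arbitrary, and beyond an explicit
index the result is uniform over all $S$-integral starting points.
Earlier unconditional theorems of this kind concern two iterates, while
the general case followed from the $abc$ conjecture. The proof combines
Runge's method with Roth's lemma.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

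\subsection{Motivation}
Let $f$ be a polynomial of degree $d\ge2$ over a number field~$\K$. By
Northcott's theorem, only finitely many $\alpha\in\K$ have an orbit in
which two terms are equal. Under mild conditions on~$f$, Ostafe, Sha,
Shparlinski and Zannier~\cite{OSSZ} showed that ``equal'' can be
replaced by ``multiplicatively dependent''. B\'erczes, Ostafe,
Shparlinski and Silverman~\cite[Theorem~1.7]{BOSS} did the same for
dependence modulo a finitely generated group $\Gamma\subseteq\K^*$.
Here we treat relations with any fixed number~$k$ of terms,
\begin{equation}\label{eq:rel}
  f^{(n_1)}(\alpha)^{r_1}\cdots f^{(n_k)}(\alpha)^{r_k}\in\Gamma,
\end{equation}
in which the point~$\alpha$, the indices~$n_i$ and the exponents~$r_i$
are all unknown.

The methods used for two terms stop at $k=2$. A relation between two
terms makes each of them essentially a perfect power, and the
Schinzel--Tijdeman theorem then bounds the exponents. Three terms lead
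instead to equations $f(x)=y^rz^s$, for which no such theorem is
available. Even the finiteness problem for $f(x)=y^3z^2$ is open; see
the discussion in~\cite[Section~1]{Young2}. We make no attempt to bound
the exponents. We reduce them modulo a fixed power~$q$ of~$d$, and show
that the product in~\eqref{eq:rel} is not even a $q$th power
modulo~$\Gamma$.

\subsection{Notation and conventions}
The following notation is used throughout.
\begin{itemize}
\item $\K$ is a number field, $\Kbar$ its algebraic closure, and $M_\K$
its set of places.
\item $S\subset M_\K$ is a finite set containing the archimedean places,
and $R_S$ is the ring of $S$-integers.
\item $\Gamma\subseteq\K^*$ is a finitely generated group.
\item $f\in\K[X]$ has degree $d\ge2$, and $f^{(n)}$ is its $n$th iterate.
\item $\Wander$ is the set of $\alpha\in\K$ whose orbit under~$f$ is infinite.
\item A point $\beta\in\Kbar$ is \emph{exceptional} if
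$f(X)=a(X-\beta)^d+\beta$ for some~$a$.
\end{itemize}
For $v\in M_\K$, the absolute value $|\cdot|_v$ extends one of the usual
absolute values of~$\Q$, and $w_v=[\K_v:\Q_v]/[\K:\Q]$. If $P$ is a
non-zero vector, matrix or polynomial over~$\K$, then $|P|_v$ is the
largest absolute value of an entry or coefficient. The heights of
$x\in\K$ and of~$P$ are
\[
 h(x)=\sum_{v\in M_\K}w_v\log^+|x|_v,\qquad
 h(P)=\sum_{v\in M_\K}w_v\log|P|_v,
\]
where $\log^+=\max(\log,0)$. We use multi-index notation, with
$|\lambda|=\sum_j\lambda_j$.

\subsection{Main results}
The following sets record the relations~\eqref{eq:rel} in which every
term really occurs.

\begin{definition}
For $k\ge1$, $\rho\ge0$ and $\mathcal A\subseteq\K$, let
$\cM_{k,\rho}(\mathcal A,f,\Gamma)$ be the set of tuples
$(\alpha,n_1,\dots,n_k)$ such that
\[
 \alpha\in\mathcal A\cap\Wander,\qquad \rho\le n_1<\dots<n_k,\qquad
 f^{(n_i)}(\alpha)\ne0\ \text{ for all $i$},
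\]
and~\eqref{eq:rel} holds for some non-zero integers $r_1,\dots,r_k$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume that $f$ is not of the form $aX^d$. Let $k\ge1$ and
$\rho=k(d+6)$. Then the set $\cM_{k,\rho}(R_S,f,\Gamma)$ is finite.
\end{theorem}

No condition is imposed on the roots of~$f$ or on the orbit of~$0$. For
a single orbit, the integrality condition and the lower bound on the
indices disappear as well.

\begin{corollary}\label{cor:orbit}
Assume that $f$ is not of the form $aX^d$, and let $\alpha\in\Wander$.
Then $\cM_{k,0}(\{\alpha\},f,\Gamma)$ is finite for every $k\ge1$. In
particular, for every~$k$ there is an~$N$ such that any $k$ distinct
elements of $\{f^{(n)}(\alpha):n\ge N\}$ are multiplicatively
independent modulo~$\Gamma$.
\end{corollary}

\begin{remark}
Monomials must be excluded, since $f=aX^d$ satisfies the identity
$f^{(n+2)}\cdot(f^{(n)})^d=(f^{(n+1)})^{d+1}$. Some lower bound on $n_1$
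is also needed in Theorem~\ref{thm:main}, as one sees by taking
$\alpha\in\Gamma$.
\end{remark}

For monic polynomials and ordinary multiplicative dependence, the
starting point may range over the whole field.

\begin{theorem}\label{thm:monic}
Assume that $f$ is monic and $f\ne X^d$. Let $k\ge1$ and $\rho=k(d+6)$.
Then the set $\cM_{k,\rho}(\K,f,\{1\})$ is finite.
\end{theorem}

The argument behind Theorem~\ref{thm:main} also excludes perfect powers,
and it applies to the values of a rational function along the orbit.

\begin{theorem}\label{thm:powers}
Let $g\in\K(X)^*$ have a zero or a pole in $\Kbar$ that is not
exceptional for~$f$. Let $k\ge1$, and put
\begin{equation}\label{eq:rhoq}
 \rho=k(d+\deg g+5),\qquad q=d^{\rho}.
\end{equation}
Then there are only finitely many pairs $(\alpha,n_1)$, with
$\alpha\in R_S\cap\Wander$ and $n_1\ge\rho$, for which there is a relation
\begin{equation}\label{eq:power}
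 \prod_{i=1}^k g\bigl(f^{(n_i)}(\alpha)\bigr)^{r_i}\in\Gamma\cdot(\K^*)^q
\end{equation}
with $n_1<\dots<n_k$, all $g(f^{(n_i)}(\alpha))\in\K^*$, and
$\gcd(r_1,\dots,r_k,d)=1$.
\end{theorem}

Our last theorem involves no dynamics. It is the simplest instance of
the Diophantine result on which the others rest.

\begin{definition}
Let $C\ge1$. A tuple $(t_1,\dots,t_m)\in(\K^*)^m$ is
\emph{$C$-separated} if $h(t_1)\ge C$ and $h(t_{j+1})\ge Ch(t_j)$ for
$1\le j<m$.
\end{definition}

\begin{theorem}\label{thm:values}
Let $k\ge1$, let $F\in\Q[X]$ have degree $q\ge2\cdot9^k$ and at least one
simple root, and let $c\in\Q^*$. There is a constant~$C$ such that
\[
 F(x_1)^{r_1}\cdots F(x_k)^{r_k}\notin c\,(\Q^*)^q
\]
whenever $(x_1,\dots,x_k)\in\Z^k$ is $C$-separated and
$\gcd(r_1,\dots,r_k,q)=1$.
\end{theorem}

\subsection{Earlier work and Zsigmondy-type results}
If all but finitely many terms of an orbit have a primitive prime
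divisor, then a tail of the orbit is multiplicatively independent
modulo~$\Gamma$. Gratton, Nguyen and Tucker~\cite{GNT} deduced the
existence of such divisors from the $abc$ conjecture. Unconditionally it
is known only in special situations, for instance when $0$ is
preperiodic~\cite{FG,IS} or for the critical orbit of $X^d+c$
over~$\Q$~\cite{Krieger}. Accordingly, Young's count of dependent
$k$-tuples in one orbit~\cite[Theorem~1.8]{Young2} assumes, over a number
field, either the $abc$ conjecture or that $0$ is periodic.
Corollary~\ref{cor:orbit} removes this assumption for polynomials.

The other results known to us restrict either the number of terms or the
gaps between the indices. Pairs of terms are studied
in~\cite{BOSS,LS,OSSZ,Young2}, and perfect powers among single terms
in~\cite{CJS,OT}. When the gaps $n_{i+1}-n_i$ are fixed, \eqref{eq:rel}
concerns points on a fixed curve in a torus, and the theory begun
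in~\cite{BMZ} applies; see~\cite{BBGMOS,OSSZ,Sha}. Unbounded gaps produce
terms of very different heights, and we turn this to our advantage. The
iterate $f^{(\rho)}$ has degree~$q$, so it has a $q$th root that is a
Laurent series at infinity. This is the situation of Runge's method. The
separation of the heights is what Roth's lemma needs to control the
vanishing of the auxiliary function.

The ingredients of this argument are classical. For Runge's method over
number fields and in higher dimension, see~\cite{Bom83,Levin}. We handle
algebraic functions by Eisenstein-type bounds and by applying Roth's
lemma to a norm, as in Bombieri's proof of the Mordell
conjecture~\cite{Bom90}. Playing two solutions against each other goes
back to Thue and Siegel. Corvaja and Zannier~\cite{CZ} used one-variable
Pad\'e approximation to deal with a radical of relatively small height
in a problem on perfect powers. The new step is
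Proposition~\ref{prop:runge}, which treats any number of scales at once.

We do not prove the existence of primitive divisors. Nor do we prove the
independence of an entire tail, because the number~$N$ in
Corollary~\ref{cor:orbit} depends on~$k$; it is also ineffective. For
$k=2$ our theorems do not contain~\cite[Theorem~1.7]{BOSS}, which has
stronger hypotheses on~$f$ but allows all $\alpha\in\K$ and all positive
indices.

\section{Preliminaries}

\subsection{Background on canonical heights}

\begin{lemma}\label{lem:heights}
For $v\in M_\K$ and $x\in\K$, the limit
\[
 \lhat_v(x)=\lim_{n\to\infty}d^{-n}\log^+|f^{(n)}(x)|_v
\]
exists. The functions $\lhat_v$ and $\hhat=\sum_vw_v\lhat_v$ have the
following properties.
\begin{itemize}
\item[(a)] $\lhat_v\circ f=d\lhat_v$ and $\hhat\circ f=d\hhat$.
\item[(b)] The difference $\lhat_v-\log^+|\cdot|_v$ is bounded. It is
zero if $v$ is non-archimedean, $f$ has $v$-integral coefficients, and
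the leading coefficient is a $v$-unit. Hence $\hhat-h$ is bounded.
\item[(c)] $\hhat$ is positive on $\Wander$. For every~$B$, only finitely
many pairs $(\alpha,n)\in\Wander\times\Z_{\ge0}$ satisfy
$\hhat(f^{(n)}(\alpha))\le B$.
\end{itemize}
\end{lemma}

\begin{proof}
This is standard; see~\cite[Sections~3.4 and~3.5]{Silv}. The function
$\log^+|f(x)|_v-d\log^+|x|_v$ is bounded, and vanishes at the places
described in~(b). A telescoping sum gives the limit, (a) and~(b).
Part~(c) follows because $\K$ has finitely many elements of bounded height.
\end{proof}

\subsection{Products of iterates that are powers of rational functions}
Gao~\cite{Gao} and Young~\cite{Young1} proved that iterates are
multiplicatively independent as functions. We need a version modulo
powers that is uniform in the indices.

\begin{lemma}\label{lem:iterates}
Let $g$ be as in Theorem~\ref{thm:powers}. There is a positive integer
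$E\le2^{d+\deg g-2}$ with the following property. If
$0\le b_1<\dots<b_l$, if $q\ge1$ and $s_1,\dots,s_l$ are integers, and if
$\prod_{i=1}^l(g\circ f^{(b_i)})^{s_i}$ is a $q$th power in $\Kbar(X)$,
then $q\mid E^ls_i$ for all~$i$.
\end{lemma}

\begin{proof}
Let $e_f(x)$ be the ramification index of $f$ at~$x$. Counting the roots
of~$f'$ gives
\begin{equation}\label{eq:RH}
 \sum_{x\in\Kbar}\bigl(e_f(x)-1\bigr)=d-1.
\end{equation}
Let $\beta\in\Kbar$ be a non-exceptional zero or pole of~$g$. We claim
that there are distinct points $\beta_0=\beta,\beta_1,\beta_2,\dots$ with
$f(\beta_{i+1})=\beta_i$. If $\beta$ is not periodic, any choice of
successive preimages will do. Suppose that $\beta$ lies in a cycle~$Z$.
If $f^{-1}(Z)=Z$, then $e_f=d$ on~$Z$, so $Z=\{\beta\}$ by~\eqref{eq:RH},
and $\beta$ is exceptional. Hence some $\beta'\notin Z$ has
$f(\beta')\in Z$, and $\beta'$ is not periodic. We go backwards along $Z$
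from $\beta$ until we first reach $f(\beta')$, pass to~$\beta'$, and
continue arbitrarily. This proves the claim.

After discarding an initial segment, we may assume that $\beta_0$ is the
only zero or pole of~$g$ in the sequence. Put
\[
 E=|\ord_{\beta_0}g|\prod_{i\ge1}e_f(\beta_i).
\]
Since $n\le2^{n-1}$ for $n\ge1$, the bound on~$E$ follows from~\eqref{eq:RH}.

At $\beta_{b_l}$, the order of $g\circ f^{(b_l)}$ divides~$E$, while
$g\circ f^{(b_i)}$ has order~$0$ for $i<l$. Thus $q\mid Es_l$. It follows
that $\prod_{i<l}(g\circ f^{(b_i)})^{Es_i}$ is a $q$th power, and we
conclude by induction on~$l$.
\end{proof}

\subsection{Tools from Diophantine approximation}
The following form of Siegel's lemma is a consequence of the
Bombieri--Vaaler theorem; see~\cite[Section~2.9]{BG}.

\begin{lemma}\label{lem:siegel}
Let $\mathcal L$ be a non-zero matrix over~$\K$ with $N$ columns and at
most $N/2$ rows. Then its kernel contains a non-zero $\mathbf x\in\K^N$
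with $h(\mathbf x)\le h(\mathcal L)+\log N+c(\K)$, where $c(\K)$ depends
only on~$\K$.
\end{lemma}

The \emph{index} of a non-zero series $\sum_\mu c_\mu W^\mu$ in $m$
variables, with respect to positive integers $(D_1,\dots,D_m)$, is the
least value of $\sum_j\mu_j/D_j$ with $c_\mu\ne0$. The index of a
polynomial at a point is the index of its Taylor expansion there. We use
Roth's lemma as stated in~\cite[Lemma~6.3.7]{BG}.

\begin{lemma}\label{lem:roth}
Let $P\in\K[T_1,\dots,T_m]$ be non-zero with $\deg_{T_j}P\le D_j$, let
$t\in\K^m$, and let $0<\sigma\le1/2$. Suppose that
\[
 D_{j+1}\le\sigma D_j\quad(1\le j<m),\qquad
 \min_j D_jh(t_j)\ge\sigma^{-1}\bigl(h(P)+4mD_1\bigr).
\]
Then the index of $P$ at~$t$ with respect to $(D_1,\dots,D_m)$ is at most
$2m\sigma^{1/2^{m-1}}$.
\end{lemma}

Fractional powers of a power series with constant term~$1$ are always
defined by the binomial series.

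\begin{lemma}\label{lem:binomial}
Let $q,L\ge1$, and let $G\in\K[T]$ satisfy $G(0)=1$ and $\deg G\le L$.
There are numbers $\kappa_v\ge1$, equal to~$1$ for almost all~$v$, such
that the following hold for all $v\in M_\K$, $0\le a<q$ and $n\ge0$.
\begin{itemize}
\item[(a)] The coefficient of $T^n$ in $G(T)^{a/q}$ has $v$-adic absolute
value at most $\kappa_v^n$.
\item[(b)] Let $t\in\K$ with $G(t)\ne0$, and put
$B_v=\kappa_v\max(1,|t|_v)^L$. Then $|G(t)|_v\le B_v$, and the
coefficient of $W^n$ in
\[
 \bigl(G(t+G(t)W)/G(t)\bigr)^{a/q}
\]
has $v$-adic absolute value at most $B_v^n$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\bigl|\binom{a/q}{l}\bigr|\le1$ and $q^{2l}\binom{a/q}{l}\in\Z$.
An integer $n\ge1$ has $2^{n-1}$ ordered decompositions as a sum of
positive integers. Hence if $|u_i|_v\le B^i$ for all~$i$, the coefficient
of $W^n$ in $(1+\sum_{i\ge1}u_iW^i)^{a/q}$ is at most $(2B)^n$ for
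archimedean~$v$, and at most $(|q|_v^{-2}B)^n$ otherwise. This gives~(a).
For~(b), let $G^{[i]}$ be the $i$th derivative of~$G$ divided by~$i!$,
and take $u_i=G^{[i]}(t)G(t)^{i-1}$. Each of the $i$ factors of $u_i$ is
bounded by $\max(1,|t|_v)^L$ times a constant, and this constant can be
taken to be~$1$ for almost all~$v$.
\end{proof}

\subsection{A Runge-type theorem for points with separated heights}
In this subsection we fix $q\ge2$ and polynomials $G_1,\dots,G_m\in\K[T]$
with $G_j(0)=1$. We put
\[
 G=\prod_{j=1}^mG_j(T_j),\qquad \gamma_j=G_j^{1/q}\in\K[[T]],\qquad
 \gamma=\prod_{j=1}^m\gamma_j(T_j).
\]
Let $Q=Q(G_1,\dots,G_m)$ be the least positive integer such that every
$G_j^Q$ is a $q$th power in $\Kbar[T]$. By unique factorisation, $Q$ is
the order of $G$ modulo $q$th powers in $\Kbar(T_1,\dots,T_m)^*$. By
Kummer theory, every $q$th root of~$G$ has degree~$Q$ over
$\Kbar(T_1,\dots,T_m)$.

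We also fix $0<\delta\le1$. We consider points $t\in(\K^*)^m$ that are
close to the origin, in the sense that there are a finite set
$V\subset M_\K$ and positive numbers $\theta_v$, $v\in V$, with
\begin{equation}\label{eq:close}
 \sum_{v\in V}w_v\theta_v\ge\delta,\qquad
 \log|t_j|_v\le-\theta_vh(t_j)\quad(v\in V,\ 1\le j\le m).
\end{equation}

\begin{proposition}\label{prop:runge}
Assume that $Q\ge2(3/\delta)^m$. There is a constant~$C$, depending only
on $\K,q,\delta,G_1,\dots,G_m$, for which the following conditions on
$t\in(\K^*)^m$ and $y\in\K^*$ cannot all hold:
\begin{itemize}
\item[(i)] $t$ is $C$-separated and $y^q=G(t)$;
\item[(ii)] $t$ satisfies~\eqref{eq:close} for some $V$ and $(\theta_v)$;
\item[(iii)] for every $v\in V$, the series $\gamma_j(t_j)$ converge in
$\K_v$ and $y=\gamma(t)$ in~$\K_v$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that they all hold, with $C$ large. Let $L\ge1$ bound the degrees
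of the~$G_j$, and choose $\kappa_v$ so that Lemma~\ref{lem:binomial}
holds for every~$G_j$. Put
\[
 \tau=\frac{m+1}{\delta},\qquad \varepsilon=\frac1{2L+2},\qquad
 h_j=h(t_j),\qquad D_j=\lceil U/h_j\rceil,
\]
where $U$ will tend to infinity with $t$ and~$y$ fixed. For large~$U$ we have
\begin{equation}\label{eq:D}
 U\le D_jh_j\le U+h_m,\qquad D_j\le D_1\le 2U/C,\qquad D_{j+1}\le 2D_j/C.
\end{equation}
Implied constants, and the constants $c_v$ below, depend only on
$\K,q,\delta$ and the~$G_j$. The $c_v$ are non-negative and vanish for
almost all~$v$.

\Step{1}{The auxiliary function}
We look for a non-zero polynomial
\[
 A(T,Y)=\sum_{a=0}^{Q-1}A_a(T_1,\dots,T_m)Y^a,\qquad \deg_{T_j}A_a\le D_j,
\]
over~$\K$ such that the series
$\Psi(T)=A(T,\gamma(T))=\sum_\lambda\psi_\lambda T^\lambda$ satisfies
\begin{equation}\label{eq:vanish}
 \psi_\lambda=0\quad\text{whenever}\quad\sum_j\lambda_j/D_j<\tau.
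\end{equation}
There are $Q\prod_j(D_j+1)$ unknown coefficients. As $U\to\infty$, the
number of equations is $(\tau^m/m!+o(1))\prod_jD_j$, and
\[
 \frac{\tau^m}{m!}=\delta^{-m}\prod_{i=1}^m\Bigl(1+\frac1i\Bigr)^i
 <\Bigl(\frac3\delta\Bigr)^m\le\frac Q2.
\]
The non-zero entries of the linear system are coefficients of the series
$\gamma^a$ in total degree at most $\tau D_1$. By
Lemma~\ref{lem:binomial}(a), they are bounded at~$v$ by
$\kappa_v^{\tau D_1}$. Lemma~\ref{lem:siegel} therefore gives a solution with
\begin{equation}\label{eq:hA}
 h(A)=O(D_1).
\end{equation}

\Step{2}{A non-zero Taylor coefficient}
Write
\[
 T(W)=\bigl(t_j+G_j(t_j)W_j\bigr)_{1\le j\le m},\qquad
 \omega(W)=\bigl(G(T(W))/G(t)\bigr)^{1/q},
\]
and set
\[
 \Phi(W)=A\bigl(T(W),y\,\omega(W)\bigr)\in\K[[W_1,\dots,W_m]].
\]
The product $\prod_{\zeta^q=1}A(T,\zeta Y)$ is a polynomial in $T$
and~$Y^q$. Replacing $Y^q$ by~$G$ gives $\cN\in\K[T_1,\dots,T_m]$. We have
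$\cN\ne0$, because $\deg_YA<Q$ and each $q$th root of $G$ has degree~$Q$.
Moreover, $\cN$ is a fixed polynomial in $A_0,\dots,A_{Q-1}$ and~$G$,
homogeneous of degree $q$ in the $A_a$ and of degree less than $q$
in~$G$. Hence, for large~$U$,
\[
 \deg_{T_j}\cN\le qD_j+qL\le2qD_j,\qquad
 h(\cN)\le qh(A)+O(\log D_1)=O(D_1).
\]

Fix $0<\sigma\le1/2$ with $4qm\sigma^{1/2^{m-1}}\le\varepsilon$.
By~\eqref{eq:D}, if $C$ is large then Lemma~\ref{lem:roth} applies to
$\cN$ with the degrees $2qD_j$. So the index of $\cN$ at~$t$ with respect
to $(D_1,\dots,D_m)$ is at most~$\varepsilon$. Since every $G_j(t_j)$ is
non-zero, the series
\[
 \cN(T(W))=\prod_{\zeta^q=1}A\bigl(T(W),\zeta y\,\omega(W)\bigr)
\]
has the same index. It is divisible by $\Phi$ in $\Kbar[[W]]$. Thus there
is a multi-index $\mu$ with
\begin{equation}\label{eq:mu}
 \sum_j\mu_j/D_j\le\varepsilon
\end{equation}
such that the coefficient $\xi\in\K$ of $W^\mu$ in~$\Phi$ is non-zero.
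Note that $|\mu|\le D_1$.

\Step{3}{A bound at every place}
Let $A_{a,\lambda}$ be the coefficient of $T^\lambda$ in~$A_a$, and let
$\omega_{a,\eta}$ be that of $W^\eta$ in $\omega^a$. Then
\[
 \xi=\sum_{a,\lambda}\ \sum_{\eta\le\lambda,\ \eta\le\mu}
 A_{a,\lambda}\binom\lambda\eta t^{\lambda-\eta}
 \Bigl(\prod_jG_j(t_j)^{\eta_j}\Bigr)y^a\,\omega_{a,\mu-\eta}.
\]
There are at most $q(D_1+1)^{2m}$ terms, and the binomial coefficients
are integers not exceeding $2^{mD_1}$. By Lemma~\ref{lem:binomial}(b),
for every $v\in M_\K$,
\begin{equation}\label{eq:all}
 \log|\xi|_v\le\log|A|_v+\sum_j(D_j+L\mu_j)\log^+|t_j|_v
 +q\log^+|y|_v+c_vD_1.
\end{equation}

\Step{4}{A bound at the places of $V$}
Put $\tilde\kappa_v=8\kappa_v$ for archimedean~$v$, and
$\tilde\kappa_v=\kappa_v$ otherwise. For $v\in V$, let
$\theta_v'=\theta_v-(\log\tilde\kappa_v)/h_1$, and let $V'$ be the set of
$v\in V$ with $\theta'_v>0$. Since $h_j\ge h_1\ge C$,
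condition~\eqref{eq:close} gives
\begin{equation}\label{eq:theta}
 \sum_{v\in V'}w_v\theta'_v\ge\delta-O(1/C),\qquad
 \log(\tilde\kappa_v|t_j|_v)\le-\theta'_vh_j\quad(v\in V').
\end{equation}

Let $v\in V'$. Then $t$ lies in the polydisc $|T_j|_v<1/\kappa_v$, on
which $\gamma$ and $\Psi$ converge. By~(iii), the series $\gamma(T(W))$
and $y\,\omega(W)$ in $\K_v[[W]]$ have the same non-zero constant term.
They also have the same $q$th power, so they are equal. Hence
$\Phi(W)=\Psi(T(W))$, and
\begin{equation}\label{eq:xi}
 \xi=\prod_jG_j(t_j)^{\mu_j}\sum_{\lambda\ge\mu}
 \psi_\lambda\binom\lambda\mu t^{\lambda-\mu}\qquad\text{in }\K_v.
\end{equation}
If $\lambda\ge\mu$ and $\psi_\lambda\ne0$, then \eqref{eq:D},
\eqref{eq:vanish} and~\eqref{eq:mu} show that
$\sum_j(\lambda_j-\mu_j)h_j\ge(\tau-\varepsilon)U$. Therefore
\[
 \prod_j(\tilde\kappa_v|t_j|_v)^{\lambda_j-\mu_j}\le
 \Delta_v:=\exp\bigl(-\theta'_v(\tau-\varepsilon)U\bigr).
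\]
For non-archimedean $v$ we have
$|\psi_\lambda|_v\le|A|_v\kappa_v^{|\lambda|}$, so the sum
in~\eqref{eq:xi} is at most $|A|_v\kappa_v^{|\mu|}\Delta_v$. For
archimedean $v$ we have
$|\psi_\lambda|_v\le q|A|_v(2\kappa_v)^{|\lambda|}$ and
$\binom\lambda\mu\le2^{|\lambda|}$, so the sum is at most
\[
 q|A|_v(4\kappa_v)^{|\mu|}\Delta_v\sum_{\lambda\ge\mu}2^{-|\lambda-\mu|}
 =2^mq|A|_v(4\kappa_v)^{|\mu|}\Delta_v.
\]
In both cases $|G_j(t_j)|_v\le\kappa_v$. After enlarging~$c_v$, we obtain
\begin{equation}\label{eq:small}
 \log|\xi|_v\le\log|A|_v+c_vD_1-\theta'_v(\tau-\varepsilon)U
 \qquad(v\in V').
\end{equation}

\Step{5}{The product formula}
We use~\eqref{eq:small} for $v\in V'$ and~\eqref{eq:all} at the other
places. Since $\xi\ne0$, the product formula and~\eqref{eq:theta} give
\[
 (\tau-\varepsilon)\bigl(\delta-O(1/C)\bigr)U
 \le h(A)+\sum_j(D_j+L\mu_j)h_j+qh(y)+O(D_1).
\]
Divide by $U$ and let $U\to\infty$. By \eqref{eq:D}, \eqref{eq:hA}
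and~\eqref{eq:mu},
\[
 m+1-\varepsilon\delta\le m+L\varepsilon+O(1/C).
\]
As $(L+\delta)\varepsilon\le1/2$, this is false for large~$C$.
\end{proof}

Condition~(iii) can be removed, and a constant factor allowed, by doubling
the number of variables. This is the source of the ineffectivity in our results.

\begin{proposition}\label{prop:twist}
Assume that $Q\ge2(3/\delta)^{2m}$. Fix $c\in\K^*$, a finite set
$V\subset M_\K$, and positive numbers $\theta_v$, $v\in V$. There is a
constant~$C$ such that no $C$-separated point $t$
satisfying~\eqref{eq:close} has $G(t)\in c\,(\K^*)^q$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of pairs $(t,y)$, with $y\in\K^*$ and
$G(t)=cy^q$, that satisfy~\eqref{eq:close} and in which the $n$th
point~$t$ is $n$-separated. For $v\in V$ we have $t\to0$ in $\K_v^m$. So
$\gamma(t)$ eventually converges in~$\K_v$, and $(y/\gamma(t))^q=1/c$.
Passing to a subsequence, we may assume that $y/\gamma(t)\in\K_v$ is
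constant for each $v\in V$.

Consider the $2m$ polynomials
$G_1,\dots,G_m,G_1^{q-1},\dots,G_m^{q-1}$. They have the same
invariant~$Q$, so Proposition~\ref{prop:runge} gives a constant $C_0$ for
them. Choose members $(t,y)$ and $(t',y')$ of the sequence such that the
$2m$-tuple $(t,t')$ is $C_0$-separated, and put $z=yG(t')/y'\in\K^*$. Then
\[
 z^q=G(t)G(t')^{q-1},
\]
and $z=\gamma(t)\gamma(t')^{q-1}$ in $\K_v$ for every $v\in V$. This
contradicts Proposition~\ref{prop:runge}.
\end{proof}

\section{Proofs of main results}

\subsection{Preliminary discussion}\label{sec:blocks}
Let $g,k,\rho,q$ be as in Theorem~\ref{thm:powers}. If $f$ is not of the
form $aX^d$, then $g=X$ is allowed, and~\eqref{eq:rhoq} gives $\rho=k(d+6)$.

We call an infinite sequence of tuples
$(\alpha;n_1,\dots,n_k;r_1,\dots,r_k)$ \emph{admissible} if the pairs
$(\alpha,n_1)$ are distinct, and each member satisfies
\[
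 \alpha\in\Wander,\qquad \rho\le n_1<\dots<n_k,\qquad
 \gcd(r_1,\dots,r_k,d)=1,
\]
with all $g(f^{(n_i)}(\alpha))\in\K^*$. We now attach polynomials $G_j$
and separated points~$t$ to such a sequence.

After passing to a subsequence, we may assume that each difference
$n_{i+1}-n_i$ is constant or tends to infinity, and that
\[
 r_i=e_i+qs_i\quad\text{with constant $e_i\in\{0,\dots,q-1\}$.}
\]
Cutting $\{1,\dots,k\}$ at the differences that tend to infinity gives
consecutive blocks $I_1,\dots,I_m$, with $m\le k$. Put
\[
 \ell_j=\min_{i\in I_j}n_i-\rho,\qquad x_j=f^{(\ell_j)}(\alpha),\qquad
 b_i=n_i-\ell_j\quad(i\in I_j).
\]
The $b_i$ are constant and at least~$\rho$, and
$f^{(n_i)}(\alpha)=f^{(b_i)}(x_j)$ for $i\in I_j$. By
Lemma~\ref{lem:heights},
\[
 \hhat(x_1)\to\infty,\qquad
 \hhat(x_{j+1})/\hhat(x_j)=d^{\ell_{j+1}-\ell_j}\to\infty.
\]
Hence, for any given~$C$, the point $t=(1/x_1,\dots,1/x_m)$ is eventually
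defined and $C$-separated. In particular, its coordinates eventually avoid
any given finite set.

Let $\nu=-\ord_\infty g$. Expanding at infinity, we can write
\begin{equation}\label{eq:expand}
 g\bigl(f^{(b_i)}(X)\bigr)=a_iX^{\nu d^{b_i}}P_i(1/X),
\end{equation}
with $a_i\in\K^*$, $P_i\in\K(T)$ and $P_i(0)=1$. The power of~$X$ here is
a $q$th power, because $b_i\ge\rho$. Write
$\prod_{i\in I_j}P_i^{e_i}=F_j/H_j$, where $F_j,H_j\in\K[T]$ are coprime
and have constant term~$1$, and define
\[
 G_j=F_jH_j^{q-1}.
\]
With $G$ as in Section~2 and $c_0=\prod_ia_i^{e_i}$, we eventually have
\begin{equation}\label{eq:class}
 \prod_{i=1}^kg\bigl(f^{(n_i)}(\alpha)\bigr)^{r_i}\in c_0\,G(t)\,(\K^*)^q.
\end{equation}

Let $Q=Q(G_1,\dots,G_m)$. By~\eqref{eq:expand}, each product
$\prod_{i\in I_j}(g\circ f^{(b_i)})^{Qe_i}$ is a $q$th power in
$\Kbar(X)$. Lemma~\ref{lem:iterates} shows that $q\mid E^kQe_i$ for
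all~$i$. Since $\gcd(e_1,\dots,e_k,q)=1$, we get $q\mid E^kQ$. Thus
\begin{equation}\label{eq:Q}
 Q\ge\frac{q}{E^k}\ge\frac{2^{k(d+\deg g+5)}}{2^{k(d+\deg g-2)}}
 =2^{7k}\ge2\cdot8^{2m}.
\end{equation}
So Propositions~\ref{prop:runge} and~\ref{prop:twist} both apply with
$\delta=3/8$.

To verify~\eqref{eq:close}, we use the proportions
$\pi_v(\alpha)=\lhat_v(\alpha)/\hhat(\alpha)$. They satisfy
$\sum_vw_v\pi_v(\alpha)=1$. They are constant along an orbit, so that
\begin{equation}\label{eq:pi}
 \lhat_v(x_j)=\pi_v(\alpha)\hhat(x_j)\qquad(1\le j\le m).
\end{equation}

\begin{lemma}\label{lem:key}
There is no admissible sequence all of whose members
satisfy~\eqref{eq:power} and $\sum_{v\in S}w_v\pi_v(\alpha)\ge1/2$.
\end{lemma}

\begin{proof}
Suppose that there is one, and make the construction above. The group
$\Gamma/\Gamma^q$ is finite. By~\eqref{eq:class}, we may therefore assume
that $G(t)\in c\,(\K^*)^q$ for a fixed $c\in\K^*$. We may also assume that
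$\pi_v(\alpha)$ tends to a limit $\pi_v$ for each $v\in S$. Let
$V=\{v\in S:\pi_v>0\}$ and $\theta_v=3\pi_v/4$. Then
$\sum_{v\in V}w_v\theta_v\ge3/8$. By~\eqref{eq:pi} and
Lemma~\ref{lem:heights}(b), we eventually have
\[
 \log^+|x_j|_v\ge\theta_vh(x_j)>0\qquad(v\in V,\ 1\le j\le m).
\]
So $t$ satisfies~\eqref{eq:close} with $\delta=3/8$. In view
of~\eqref{eq:Q}, this contradicts Proposition~\ref{prop:twist}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:powers}}
We may enlarge $S$ so that $f\in R_S[X]$. The orbit of any
$\alpha\in R_S\cap\Wander$ then lies in~$R_S$, so $\pi_v(\alpha)=0$ for
$v\notin S$. Hence $\sum_{v\in S}w_v\pi_v(\alpha)=1$, and
Theorem~\ref{thm:powers} follows from Lemma~\ref{lem:key}.

We prove Theorem~\ref{thm:main} by induction on~$k$, for all $S$ and
$\Gamma$ at once. After enlarging both, we may assume that $\Gamma=R_S^*$.
An element of $\K^*$ with a positive power in $R_S^*$ lies in $R_S^*$
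itself. We may therefore divide the exponents in~\eqref{eq:rel} by their
greatest common divisor. Theorem~\ref{thm:powers} with $g=X$ now leaves
finitely many pairs $(\alpha,n_1)$. This settles the case $k=1$.

For $k\ge2$, fix one of these pairs, and let $\Gamma'$ be generated by
$\Gamma$ and $f^{(n_1)}(\alpha)$. Then $(\alpha,n_2,\dots,n_k)$ belongs to
$\cM_{k-1,(k-1)(d+6)}(R_S,f,\Gamma')$, which is finite by the induction
hypothesis.\qed

\subsection{Proof of Corollary~\ref{cor:orbit}}
Choose $S$ with $\alpha\in R_S$. Let $\Gamma'$ be generated by $\Gamma$
and the non-zero values $f^{(n)}(\alpha)$ with $n<k(d+6)$. Given an
element of $\cM_{k,0}(\{\alpha\},f,\Gamma)$, delete its indices below
$k(d+6)$. If $l\ge1$ indices remain, they give an element of the finite
set $\cM_{l,l(d+6)}(R_S,f,\Gamma')$. So all the indices are bounded.

For the last assertion, take $N$ larger than every index occurring in
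$\cM_{l,0}(\{\alpha\},f,\Gamma)$ for $l\le k$, and larger than the index,
if any, at which the orbit passes through~$0$.\qed

\begin{remark}
These deductions from Theorem~\ref{thm:powers} apply equally to the values
$g(f^{(n)}(\alpha))$, with $d+6$ replaced by $d+\deg g+5$. Consequently,
Corollary~\ref{cor:orbit} also holds for a rational function
$\varphi\in\K(X)$ of degree $d\ge2$ that has a totally ramified fixed
point in $\mathbb P^1(\K)$ and is not of the form~$aX^d$, if we ignore any
term equal to $0$ or~$\infty$. Indeed, $\varphi=g\circ f\circ g^{-1}$ with
$f$ a polynomial and $\deg g=1$. One of $0,\infty$ is not a totally
ramified fixed point of~$\varphi$, and its preimage under~$g$ is a
non-exceptional zero or pole of $g$ in~$\Kbar$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:monic}}
Suppose that the set is infinite. By Corollary~\ref{cor:orbit}, infinitely
many $\alpha$ occur. Dividing the exponents by their greatest common
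divisor, we obtain an admissible sequence for $g=X$ in which
\[
 u=\prod_{i=1}^kf^{(n_i)}(\alpha)^{r_i}
\]
is a root of unity. Choose $S$ so that $f\in R_S[X]$, and so that both $d$
and the number of roots of unity in~$\K$ are $S$-units. Apply
Lemma~\ref{lem:key} with $\Gamma$ the group of these roots of unity. After
removing finitely many members, we have
$\sum_{v\in S}w_v\pi_v(\alpha)<1/2$.

Now make the construction of Section~\ref{sec:blocks}. Here $a_i=1$,
$P_i\in R_S[T]$ and $G_j=\prod_{i\in I_j}P_i^{e_i}$. For each member of
the sequence, put
\[
 V=\{v\notin S:|\alpha|_v>1\},\qquad \theta_v=\tfrac34\pi_v(\alpha).
\]
For $v\notin S$ we have $\lhat_v=\log^+|\cdot|_v$. Hence $V$ is non-empty
and $\sum_{v\in V}w_v\theta_v\ge3/8$. Eventually
$\hhat(x_j)\ge\frac34h(x_j)$ for all~$j$, and then~\eqref{eq:pi}
gives~\eqref{eq:close} with $\delta=3/8$. The set $V$ varies with~$\alpha$,
but the constant in Proposition~\ref{prop:runge} does not depend on~$V$ or
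on the~$\theta_v$. It therefore suffices to find $y\in\K^*$ with
$y^q=G(t)$ that satisfies condition~(iii) there.

Let $v\in V$, and let $\mathcal U_v=\{z\in\K_v:|z-1|_v<1\}$. Since $f$ is
monic and $v$-integral, induction on~$n$ gives
\begin{equation}\label{eq:unit}
 f^{(n)}(\alpha)\in\alpha^{d^n}\mathcal U_v\qquad(n\ge0).
\end{equation}
So $u\in\alpha^R\,\mathcal U_v$, where $R=\sum_ir_id^{n_i}$. As $|u|_v=1$,
this forces $R=0$ and $u\in\mathcal U_v$. By the choice of~$S$, it follows
that $u=1$. Define
\[
 y=\prod_{j=1}^m\prod_{i\in I_j}x_j^{-r_id^{b_i}/q}\,P_i(t_j)^{-s_i}\in\K^*.
\]
From $u=1$ and~\eqref{eq:expand} we get
\[
 y^q=\prod_{j=1}^m\prod_{i\in I_j}P_i(t_j)^{r_i-qs_i}=G(t).
\]
For $v\in V$ we have $P_i(t_j)\in\mathcal U_v$, so~\eqref{eq:unit} gives
$y\in\alpha^{-R/q}\,\mathcal U_v=\mathcal U_v$. Since $|q|_v=1$, the series
$\gamma_j$ have $v$-integral coefficients. They therefore converge at
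$t_j$, and $\gamma(t)\in\mathcal U_v$. Thus $y/\gamma(t)$ is a $q$th root
of unity in $\mathcal U_v$, and so it equals~$1$. This verifies~(iii), and
contradicts Proposition~\ref{prop:runge}.\qed

\subsection{Proof of Theorem~\ref{thm:values}}
For large~$C$, no $x_j$ is a root of~$F$. Only the residues of the $r_j$
modulo~$q$ matter, so we may fix them with $0\le r_j<q$. Write
$F(X)=aX^qP(1/X)$ with $P(0)=1$, and put $G_j=P^{r_j}$ and $t_j=1/x_j$.
If $Q=Q(G_1,\dots,G_k)$, then each $F^{Qr_j}$ is a $q$th power over
$\overline\Q$. Since $F$ has a simple root, $q\mid Qr_j$ for all~$j$.
Hence $Q=q\ge2\cdot3^{2k}$.

As the $x_j$ are integers, \eqref{eq:close} holds over~$\Q$ with
$V=\{\infty\}$ and $\theta_\infty=\delta=1$. Finally,
\[
 \prod_{j=1}^kF(x_j)^{r_j}\in a^{r_1+\dots+r_k}\,G(t)\,(\Q^*)^q,
\]
so the theorem follows from Proposition~\ref{prop:twist}.\qed

\end{document}
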